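# The least back-action of one-way quantum information

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine, up to absolute constant factors, how close to one-way a unitary interaction between two $d$-dimensional systems can be. Information flow is quantified by a basis-independent measure that equals the entanglement-assisted communication capacity. If $F$ bits flow forward, the least possible backward flow is of order $\min\{1,F/\log\log d\}$. The lower bound holds for every unitary, and explicit gates attain it for large $d$ and all $F\le 2\log d-4$. One of them, with $n+1$ qubits per side, transmits $n$ qubits forward and at most four bits backward. The best earlier backward bound for comparable forward flow was $O(\log n)$. The largest ratio of forward to backward flow is of order $\log d$ for gates, but only of order $\log\log d$ for Hamiltonians.

Keywords: quantum information, quantum causation, bipartite gate capacities.

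## I. Introduction

One-way information (OWI) is information that an interaction carries from a system $A$ to a system $B$ without a matching return. Girolami [1] quantified it by a conditional mutual information $\mathcal C_U(A\to B)$, evaluated after a three-step circuit for chosen inputs and reference bases. The CNOT gate scores two bits forward and none backward, but the two values trade places when the bases change. This leaves open how much of the direction belongs to the interaction itself.

In finite dimension, a unitary that signals in one direction also signals in the other [2,3]. Harrow and Shor found an $n\times n$-qubit gate with forward capacity $n$ and entanglement-assisted backward capacity $O(\log n)$ [4]. For controlled gates and unassisted capacities, Janzing and Decker bounded the backward capacity from below, roughly by the square of the forward capacity divided by $\log^2 d$. They asked for tight bounds [5]. More recent norm-based quantifiers compare signalling with causal influence in a fixed direction [6].

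Here, I find the optimal relation between the two directions for entanglement-assisted capacities.

First, I express these capacities through a single entropy difference, which gives a measure of OWI with no preferred basis or input. I show that the quantity of Ref. [1] never exceeds twice the *smaller* of the two flows. It therefore misses large flows that are nearly one-way.

Then, I prove the back-action law and construct interactions that attain it. The law has a threshold. Below a fixed small back-action, the forward flow is $O(\log\log d)$. With four bits of back-action, it can be almost maximal.

## II. Quantifier of OWI

Let $U$ act on $AB$, and let $d=\min\{d_A,d_B\}\ge2$. Alice holds $\mathcal A=A'A$, Bob holds $\mathcal B=BB'$, and $R$ is a reference system. The dimensions of $A',B',R$ are finite but arbitrary. Logarithms are in base two, $\|\cdot\|$ is the vector or operator norm, and all implied constants are absolute.

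For a vector $\psi$ on $\mathcal{AB}R$, not necessarily normalized, let $\psi_X$ be the marginal of $|\psi\rangle\langle\psi|$ on $X$. Taking functions of marginals on their supports, define

$$\Gamma(\psi)=(\log\psi_{\mathcal A}-\log\psi_{\mathcal B})\,\psi,\qquad \Phi(\psi)=\langle\psi|\Gamma(\psi)\rangle .$$

The function $\Phi$ is homogeneous of degree two. On unit vectors,

$$\Phi=S(\mathcal B)-S(\mathcal A)=I(R:\mathcal B)-S(R)=S(R)-I(R:\mathcal A).\tag{1}$$

The forward and backward flows are the suprema, over unit vectors,

$$f(U)=\sup_\psi\,[\Phi(U\psi)-\Phi(\psi)],\qquad b(U)=\sup_\psi\,[\Phi(\psi)-\Phi(U\psi)].\tag{2}$$

For a Hamiltonian $G$ on $AB$, let $r_G(\psi)$ be the derivative of $\Phi(e^{-iGt}\psi)$ at $t=0$. The two rates are $\dot f(G)=\sup r_G$ and $\dot b(G)=\sup(-r_G)$, again over unit vectors.

**Theorem.** *Let $\lambda(d)=\log\log(2d)$. There are absolute constants $c,C,d_0>0$ with the following properties.*

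*(a) Every unitary satisfies*

$$b(U)\ \ge\ c\,\min\{1,\ f(U)/\lambda(d)\}.$$

*(b) For $d\ge d_0$ and $0<F\le2\log d-4$, some unitary on $\mathbb C^d\otimes\mathbb C^d$ satisfies*

$$f(U)\ge F,\qquad b(U)\le C\min\{1,\ F/\lambda(d)\}.$$

*(c) The supremum of $f/b$ over nonlocal gates on $\mathbb C^d\otimes\mathbb C^d$ is $\Theta(\log d)$. The supremum of $\dot f/\dot b$ over nonlocal Hamiltonians is $\Theta(\log\log d)$.*

A working example is the *stack gate* $U_n$. Each party has a basis labelled by the binary strings of length at most $n$, which fits into $n+1$ qubits. The gate permutes the states $|v\rangle_A|w\rangle_B$ as follows.

1. If $|v|+|w|\ne n$, nothing happens.
2. If $|v|+|w|=n$ and $w$ is nonempty, the last bit of $w$ moves to the end of $v$.
3. If $|v|=n$ and $w$ is empty, the two strings are exchanged.

As in Ref. [4], one large forward step is undone by many small ones. The new feature is that the parties only need to know whether two lengths match, rather than which of two numbers is larger. Rule 3 sends $n$ qubits forward without prior entanglement. If these qubits are maximally entangled with $R$, then $\Phi$ rises from $-n$ to $n$. I show below that $b(U_n)\le4$.

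| Gate | $f$ | $b$ |
|---|---|---|
| Product unitary | $0$ | $0$ |
| CNOT | $1$ | $1$ |
| SWAP | $2\log d$ | $2\log d$ |
| Harrow–Shor gate, $n$ qubits per side [4] | $\ge n$ | $O(\log n)$ |
| Stack gate, $n+1$ qubits per side | $\ge 2n$ | $\le4$ |

*Table I. Forward and backward flows, in bits.*

## III. Proofs of the properties of the measure, including the back-action law

*Information-theoretic consistency.* Bennett, Harrow, Leung and Smolin proved the following formula [2]. The entanglement-assisted classical capacity of $U$ from Alice to Bob is the supremum, over ensembles of states on $\mathcal{AB}$, of the increase in Bob's Holevo information.

This supremum equals $f(U)$. Given $\psi$, hand $R$ to Bob and apply a uniformly random Weyl operator to it. The resulting Holevo information is $\log d_R+\Phi$. Conversely, given an ensemble $\{p_x,\psi_x\}$, with mixed states purified by Alice, take $\sum_x\sqrt{p_x}|x\rangle_R|x\rangle_{A''}\psi_x$, where Alice holds $A''$. Its mutual information $I(R:\mathcal B)$ is the Holevo information. Likewise, $b(U)$ is the backward capacity.

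By Eq. (2), both flows are nonnegative and invariant under local unitaries. They are subadditive under composition and additive under tensor products. The reversal rule $b(U)=f(U^\dagger)$ of Ref. [4] is also immediate. By Eq. (1), the change of $\Phi$ equals that of $I(R:B|B')$ and that of $-I(R:A|A')$, so $f,b\le2\log d$. Lemma 4 below shows that either flow vanishes only for product unitaries.

*Comparison with the earlier measure.* For all inputs and reference bases, the measure of Ref. [1] obeys

$$\mathcal C_U(A\to B),\ \mathcal C_U(B\to A)\ \le\ 2\min\{f(U),b(U)\}.\tag{3}$$

That scheme encodes an input $\rho_A$ as $\sum\rho_{ik}|ii\rangle\langle kk|_{A'A}$, in a basis where $\rho_{ii}=1/d_A$. This state arises from a maximally entangled one through the channel on $A'$ that multiplies the $(i,k)$ entry by $d_A\rho_{ik}$. The same holds for $B$. The scheme then applies $U$, followed by unitaries within each laboratory, and evaluates $I(B:\mathcal A|B')\le I(\mathcal A:\mathcal B)$.

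By data processing, this is at most $2E$, where $E$ is the entanglement that $U$ creates from two local maximally entangled pairs. Now regard $A'$ as the reference. Then $\Phi$ rises from $-\log d_A$ to $E-\log d_A$, so $E\le f(U)$. Regarding $B'$ as the reference gives $E\le b(U)$. This proves Eq. (3).

*Asymmetry.* The next bound is expressed through the Haagerup tensor norm. Its proof follows Hirschman's method of differentiating an interpolation inequality [7].

**Lemma 1.** *If $U=\sum_sX_s\otimes Y_s$, then $f(U)\le\log\Lambda$, where $\Lambda=\|\sum_sX_sX_s^\dagger\|\,\|\sum_sY_s^\dagger Y_s\|$.*

*Proof.* Take a unit vector $\psi$, put $\chi=U\psi$, and define

$$\gamma(z)=\langle\chi|\,\chi_{\mathcal A}^{z}\chi_{\mathcal B}^{-z}\,U\,\psi_{\mathcal A}^{-z}\psi_{\mathcal B}^{z}\,|\psi\rangle .$$

This function is entire and bounded on vertical strips. It satisfies $\gamma(0)=1$, and $|\gamma|\le1$ on the imaginary axis.

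For $\operatorname{Re}z=1/2$, the $s$th term of $\gamma$ is the inner product of $\psi_{\mathcal B}^{\bar z}Y_s^\dagger\chi_{\mathcal B}^{-\bar z}\chi$ with $\chi_{\mathcal A}^{z}X_s\psi_{\mathcal A}^{-z}\psi$. Their squared norms are at most $\operatorname{Tr}\psi_{\mathcal B}Y_s^\dagger Y_s$ and $\operatorname{Tr}\chi_{\mathcal A}X_sX_s^\dagger$. Cauchy–Schwarz gives $|\gamma(z)|\le\sqrt\Lambda$.

By the three-lines theorem, $|\gamma(\theta)|\le\Lambda^\theta$ for $0\le\theta\le1/2$. Hence $\gamma'(0)=[\Phi(\chi)-\Phi(\psi)]\ln2\le\ln\Lambda$. ∎

Let $\Pi_k$ project onto strings of length $k$. Let $S_s$ append the bit $s$ to strings of length less than $n$, and vanish on the others. Then

$$U_n=1\otimes1-\sum_{k=0}^n\Pi_{n-k}\otimes\Pi_k+\sum_{k=1}^n\sum_{s=0,1}S_s\Pi_{n-k}\otimes S_s^\dagger\Pi_k+\sum_{|v|=n}|\varnothing\rangle\langle v|\otimes|v\rangle\langle\varnothing| .$$

For this decomposition, $\sum X^\dagger X$ and $\sum YY^\dagger$ are both at most $1+1+2(1-\Pi_n)+\Pi_n\le4$. Applying Lemma 1 to $U_n^\dagger$ gives

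$$f(U_n)\ge2n,\qquad b(U_n)\le4.\tag{4}$$

These bounds persist when the local spaces are enlarged and $U_n$ is extended by the identity. By Eq. (3), the measure of Ref. [1] assigns at most eight bits to this gate, for every $n$.

*From gates to rates.* Each entropy in $\Phi$ is obtained by summing the even $C^1$ function $-x^2\log x^2$ over the singular values of $\psi$. Hence $\Phi$ is $C^1$, and

$$\frac{d}{ds}\Phi(\psi+s\chi)\Big|_{s=0}=2\operatorname{Re}\langle\chi|\Gamma(\psi)\rangle,\qquad r_G(\psi)=-2\operatorname{Im}\langle G\psi|\Gamma(\psi)\rangle .\tag{5}$$

Integration gives $f(e^{-iGt})\le t\dot f(G)$ for $t>0$, and differentiation gives $\dot f(G)=\lim_{t\downarrow0}f(e^{-iGt})/t$. The same holds for $b$. Thus $\dot f$ and $\dot b$ are the Hamiltonian capacities of Ref. [2].

The map $\Gamma$ is nearly linear, a phenomenon familiar from interpolation theory [8]. I use it in the following form.

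**Lemma 2.** *Let $\sum_{k=1}^N\|e_k\|^2\le s$, with $s>0$. For $X=\mathcal A,\mathcal B$, put $\sigma_X=N\sum_k(e_k)_X+\eta1$, with $\eta>0$ so small that $\operatorname{Tr}\sigma_X\le2Ns$. Let $K=\log\sigma_{\mathcal A}-\log\sigma_{\mathcal B}$. Every $\psi=\sum_kc_ke_k$ with all $|c_k|\le1$ satisfies*

$$\|\Gamma(\psi)-K\psi\|\le5\sqrt{Ns}.$$

*Proof.* Cauchy–Schwarz gives $\rho:=\psi_X\le\sigma:=\sigma_X$, and therefore $\rho\sigma^{-1}\rho\le\rho$. Expand in eigenbases and use $\ln^2x\le x+x^{-1}-2$:

$$\|(\ln\sigma-\ln\rho)\psi\|^2=\sum_{i,j}|\langle\sigma_j|\rho_i\rangle|^2\rho_i\ln^2\frac{\sigma_j}{\rho_i}\le\operatorname{Tr}(\sigma+\rho\sigma^{-1}\rho-2\rho)\le2Ns.$$

Convert to base two and add the contributions of the two laboratories. ∎

**Lemma 3.** *Let $g=\|G\|\le1$ and $U=(1-iG)(1+iG)^{-1}$. Then*

$$\dot f(G)-O(g)\le f(U)\le2\dot f(G)+O(g),$$

*and the same holds for $\dot b$ and $b$.*

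*Proof.* For a unit vector $\varphi$, apply Lemma 2 to the pair $\varphi,G\varphi$. By Eq. (5),

$$\Phi((1-iG)\varphi)-\Phi((1+iG)\varphi)=\int_{-1}^12\operatorname{Re}\langle-iG\varphi|K(\varphi-isG\varphi)\rangle\,ds+O(g)=2r_G(\varphi)+O(g),$$

because the term odd in $s$ integrates to zero. The vectors $(1+iG)\varphi$ cover all directions and have squared norms in $[1,2]$. Take suprema. ∎

*Small back-action forces a weak interaction.* The second half of the next proof is an averaging argument of the kind used for near inclusions of operator algebras [9]. The first half supplies the linear dependence on $b$.

**Lemma 4.** *If $b(U)\le1/1500$, there are local unitaries with $\|U-V_A\otimes V_B\|\le105\,b(U)$.*

*Proof.* Let $\mathbb E$ be the normalized partial trace over $B$, tensored with the identity, and let $\pi_B=1/d_B$. For unitaries $u$ on $A$, put

$$\phi(u)=U^\dagger(u\otimes1)U,\qquad\varepsilon=\max_u\|\phi(u)-\mathbb E\phi(u)\|.$$

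STEP 1: $\varepsilon\le21\,b(U)$. Take a maximizing $u$ and a qubit $A'$. Define the reflection $Z=|0\rangle\langle1|\otimes u+|1\rangle\langle0|\otimes u^\dagger$ on $\mathcal A$, and set

$$Z'=U^\dagger ZU,\qquad Z_0=\mathbb EZ',\qquad\Delta=Z'-Z_0.$$

The operator $\Delta$ has norm $\varepsilon$ and symmetric spectrum, so $\langle\xi|\Delta|\xi\rangle=\varepsilon$ for some unit vector $\xi$. Moreover, $|Z_0|\ge Z_0^2=1-\mathbb E\Delta^2\ge1-\varepsilon^2$.

Let $s$ be the sign of $Z_0$, taken to be $+1$ on its kernel, and let $\sigma=(\xi_{\mathcal A}+s\xi_{\mathcal A}s)/2$. For $0\le q<1$, consider

$$\omega_-=\tfrac12(1-qs)\sigma\otimes\pi_B,\qquad\omega_+=\tfrac12(1+qs)\sigma\otimes\pi_B+\tfrac{1-q}4\big(|\xi\rangle\langle\xi|-\xi_{\mathcal A}\otimes\pi_B\big).$$

These operators are positive, because $\sigma$ commutes with $s$ and $\sigma\ge\xi_{\mathcal A}/2$. Their traces sum to one, so they form an ensemble.

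Alice's marginals are $\frac12(1\pm qs)\sigma$. The conditional entropy of the label given her system is therefore $h(\frac{1+q}2)$, where $h$ is the binary entropy. After $U$, she can measure $Z$ and guess the label with probability $\frac{1+q'}2$, where

$$q'=\operatorname{Tr}Z'(\omega_+-\omega_-)\ge q(1-\varepsilon^2)+(1-q)\varepsilon/4 .$$

Fano's inequality gives $b(U)\ge h(\frac{1+q}2)-h(\frac{1+q'}2)$.

The choice $q=0$ and Pinsker's inequality yield $b(U)\ge\varepsilon^2/23$, so $\varepsilon<1/8$. The choice $q=1/2$ then yields $q'\ge1/2+\varepsilon/16$. Concavity of $h$ gives $b(U)\ge(\varepsilon/32)\log3\ge\varepsilon/21$.

STEP 2: the distance to product unitaries is at most $5\varepsilon$. With Haar measure on $u$, define

$$\mathcal P(N)=\int\phi(u)N(u^\dagger\otimes1)\,du,\qquad\mathcal P_0(N)=\int\mathbb E\phi(u)\,N(u^\dagger\otimes1)\,du .$$

Both maps are self-adjoint for the Hilbert–Schmidt inner product. The first is the projection onto the operators $U^\dagger(1\otimes Y)$. The second acts only on the $A$ factor. Their difference has norm at most $\varepsilon$, whether operators carry the Hilbert–Schmidt norm or the operator norm.

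Consequently, $\mathcal P_0(M\otimes1)=\nu M\otimes1$ for some $\nu\ge1-\varepsilon$ and some $M$ with $\|M\|=1$. Writing $\mathcal P(M\otimes1)=U^\dagger(1\otimes Y)$ gives

$$\|1\otimes Y-\nu\,U(M\otimes1)\|\le\varepsilon .$$

Apply this to products of right singular vectors. Every singular value of $Y$ is then within $\varepsilon$ of every singular value of $\nu M$. Hence $\||Y|-\nu\|\le\varepsilon$ and $\|\nu|M|-\nu\|\le2\varepsilon$.

Take polar decompositions $Y=V_B|Y|$ and $M=V_A^\dagger|M|$ with unitary factors. It follows that $\|U-V_A\otimes V_B\|\le4\varepsilon/\nu\le5\varepsilon$. ∎

*Long jumps carry information both ways.* Fix a Hamiltonian $G$, and write $g=\|G\|$ and $\beta=\dot b(G)+g$. The next lemma limits the coupling between a state in which Bob knows little about $R$ and one in which he knows much more.

I use the one-shot decoupling theorem for a partial trace [10]. If a state satisfies $\rho_{RE}\le2^s1_R\otimes\tau_E$ for a state $\tau_E$, and $R=R_1R_2$, then

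$$\int\|\operatorname{Tr}_{R_2}V\rho V^\dagger-\pi_{R_1}\otimes\rho_E\|_1\,dV\le(2^sd_{R_1}/d_{R_2})^{1/2}.\tag{6}$$

Here $V$ is Haar distributed on $R$, and $\pi$ denotes the maximally mixed state.

**Lemma 5.** *Let $\varphi,\chi$ be unit vectors with $\varphi_{R\mathcal B}\le2^s1\otimes\tau$ and $\chi_{R\mathcal A}\le2^{s'}1\otimes\tau'$, for states $\tau,\tau'$. If $s+s'\le-\ell<0$, then $|\langle\varphi|G|\chi\rangle|=O(\beta/\ell)$.*

*Proof.* The claim is trivial for $\ell<4$. Otherwise, put $m=\lfloor\ell/4\rfloor$. Embed $R$ into registers $R_AR_0R_B$ of $N_A,m,N_B$ qubits, where $N_A-N_B$ is an integer nearest to $(s-s')/2$.

Apply Eq. (6) to $\varphi$, discarding $R_A$, and to $\chi$, discarding $R_B$. The two average errors sum to at most $\eta=3\cdot2^{-\ell/8}$. A single unitary on the reference therefore makes both errors at most $\eta$. Applying it to both vectors leaves $\langle\varphi|G|\chi\rangle$ unchanged.

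Give $R_A$ to Alice and $R_B$ to Bob, keeping $R_0$ as the reference. Add local ancillas if necessary. By Uhlmann's theorem, there are unit vectors $\varphi',\chi'$ within $\sqrt\eta$ of $\varphi,\chi$ such that

$$\varphi'_{R_0\mathcal B}=\pi_{R_0}\otimes\varphi'_{\mathcal B},\qquad\chi'_{R_0\mathcal A}=\pi_{R_0}\otimes\chi'_{\mathcal A}.$$

The Schmidt decomposition gives $(\log\varphi'_{\mathcal A})\varphi'=(\log\varphi'_{R_0\mathcal B})\varphi'$. Hence $\Gamma(\varphi')=-m\varphi'$, and similarly $\Gamma(\chi')=m\chi'$.

Let $\psi=(\varphi'+e^{i\theta}\chi')/2$, so that $\|\psi\|\le1$. By Lemma 2, $\Gamma(\psi)$ is within $O(1)$ of $m(-\varphi'+e^{i\theta}\chi')/2$. Equation (5) then gives

$$-\dot b(G)\le r_G(\psi)=-m\operatorname{Im}\big(e^{i\theta}\langle\varphi'|G|\chi'\rangle\big)+O(g).$$

Choosing $\theta$ yields $|\langle\varphi'|G|\chi'\rangle|=O(\beta/m)$. Returning to $\varphi,\chi$ costs at most $2g\sqrt\eta=O(g/\ell)$. ∎

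*Summing over scales.* A jump of length $\ell$ with amplitude $O(\beta/\ell)$ carries flow $O(\beta)$. The next proof shows that only $O(\log\log d)$ dyadic lengths matter.

**Lemma 6.** *Every Hamiltonian satisfies $\dot f(G)=O(\beta\,\lambda(d))$.*

*Proof.* Fix a unit vector $\psi$. For integers $x,y$, let $P_x$ be the spectral projector of $\psi_{\mathcal A}$ for $(2^{-x-1},2^{-x}]$, and define $Q_y$ likewise for $\psi_{\mathcal B}$. Put $\psi^{xy}=P_xQ_y\psi$.

The vector $\Gamma(\psi)$ is within distance one of $\sum(y-x)\psi^{xy}$. Therefore

$$r_G(\psi)=\sum_{p,q}i(q-p)\mu(p,q)+O(g),\qquad\mu(p,q)=\sum_{x,y}\langle\psi^{xy}|G|\psi^{x+p,y+q}\rangle .\tag{7}$$

STEP 1: jumps much longer than $\log d$ are negligible. Cauchy–Schwarz gives $|\mu|\le g$. For a second bound, expand $G$ in matrix units on the smaller system. This writes $G$ as a sum of $d^2$ products $X\otimes Y$ with $\|X\|\|Y\|\le g$.

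One product contributes $\sum_x\langle\psi|P_xXP_{x+p}\otimes Y_q|\psi\rangle$ to $\mu(p,q)$, where $Y_q=\sum_yQ_yYQ_{y+q}$ has norm at most $\|Y\|$. View $\psi$ as a matrix $\Psi$ with rows indexed by $\mathcal A$. The $x$th term has modulus at most

$$g\,\|P_x\Psi\|_1\,\|P_{x+p}\Psi\|\le g\,2^{(x+1)/2}\|P_x\psi\|^2\,2^{-(x+p)/2}.$$

Sum over $x$, use $\mu(-p,-q)=\overline{\mu(p,q)}$, and repeat with the laboratories exchanged. The result is

$$|\mu(p,q)|\le g\min\{1,\ 2d^2\,2^{-\max(|p|,|q|)/2}\}.$$

In particular, $\sum_{p,q}(|p|+|q|)^2|\mu(p,q)|=O(g\log^4d)$.

STEP 2: flatten the local spectra. Set $W=\lceil\log^4d\rceil+1$. Choose independent uniform offsets $o,o'\in\{0,\dots,W-1\}$, and write

$$x=o+IW+u,\qquad y=o'+JW+v,\qquad0\le u,v<W.$$

In Eq. (7), retain only the terms whose two vectors have the same $(I,J)$. A term is deleted with probability at most $(|p|+|q|)/W$. By Step 1, there are offsets for which the retained sum is at least $r_G(\psi)-O(g)$. Fix them.

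Next, attach ancillas whose sizes compensate for $I$ and $J$, as in the flattening technique of Ref. [11]. Take a large integer $N$. Let $\alpha_I$ be maximally entangled states of rank $2^{N-IW}$ between Alice and the reference, with mutually orthogonal supports on both sides. Let $\alpha'_J$, of rank $2^{N-JW}$, be the analogous states between Bob and a further reference register. Define

$$\zeta^{uv}=\sum_{I,J}\psi^{o+IW+u,\ o'+JW+v}\otimes\alpha_I\otimes\alpha'_J .$$

These vectors are orthogonal, and their sum $\zeta$ is a unit vector. Let $K$ multiply $\zeta^{uv}$ by the *level* $v-u$ and vanish off their span. The retained sum is exactly $\langle\zeta|i[G,K]|\zeta\rangle$.

From now on, $\mathcal A,\mathcal B,R$ include the new registers. Alice's marginal of $\zeta^{uv}$ is block diagonal in $I$. With $x=o+IW+u$, its $I$th block is at most $P_x\psi_{\mathcal A}P_x$ tensored with the marginal of $\alpha_I$. Since $\sum_x2^{-x}\operatorname{Tr}P_x\le2$, it follows that

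$$\|\zeta^{uv}_{\mathcal A}\|\le2^{-(N+o+u)},\qquad\operatorname{rank}\zeta^{uv}_{\mathcal A}\le2^{N+o+u+1}.$$

The same holds for Bob with $o'+v$ in place of $o+u$. The operator $\zeta^{uv}_{R\mathcal B}$ has the same norm as $\zeta^{uv}_{\mathcal A}$ and is supported on $R\otimes\operatorname{supp}\zeta^{uv}_{\mathcal B}$. This and the symmetric statement give, for suitable states $\tau_{uv},\tau'_{uv}$ and $\kappa=o'-o$,

$$\zeta^{uv}_{R\mathcal B}\le2^{1+\kappa+(v-u)}\,1\otimes\tau_{uv},\qquad\zeta^{uv}_{R\mathcal A}\le2^{1-\kappa-(v-u)}\,1\otimes\tau'_{uv}.\tag{8}$$

Discard every $\zeta^{uv}$ of norm less than $W^{-3}$. The discarded part has norm at most $W^{-2}$, and $\|[G,K]\|\le2gW$, so the expectation changes by $O(g)$. Let $\hat G$ be the compression of $G$ to the span of the remaining vectors, and restrict $K$ to this span. Then

$$r_G(\psi)\le\|[\hat G,K]\|+O(g).\tag{9}$$

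STEP 3: decompose by jump length. In this span, let $\varphi$ be a unit vector with levels at most $k$, and let $\chi$ be a unit vector with levels at least $k+\ell$. The projector $|\varphi\rangle\langle\varphi|$ is bounded by the sum of at most $W^2$ operators $W^6|\zeta^{uv}\rangle\langle\zeta^{uv}|$ with $v-u\le k$. The analogous bound holds for $\chi$.

By Eq. (8), the hypotheses of Lemma 5 hold with $s+s'\le-\ell+16\log W+2$. Put $\ell_0=\lceil32\log W+4\rceil$. Any block of $\hat G$ between two intervals of levels separated by $\ell\ge\ell_0$ thus has norm $O(\beta/\ell)$.

For $t\ge0$, partition the integers into the intervals $[j\ell_t,(j+1)\ell_t)$, where $\ell_t=2^t\ell_0$. Let $\hat G_t$ retain only the blocks between equal or adjacent intervals. Then $\hat G_t=\hat G$ as soon as $\ell_t\ge W$.

If all the levels of a block lie in an interval of length $w$, its commutator with $K$ has norm at most $w$ times the norm of the block. To see this, subtract the midpoint of the interval from $K$. Since $\hat G_0$ has three block diagonals, $\|[\hat G_0,K]\|\le6\ell_0g$.

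The difference $\hat G_{t+1}-\hat G_t$ consists of blocks at scale $\ell_t$ with $|j-j'|\in\{2,3\}$, so it has four block diagonals. Each block has norm $O(\beta/\ell_t)$ and spans at most $4\ell_t$ levels. Hence $\|[\hat G_{t+1}-\hat G_t,K]\|=O(\beta)$.

Summing over $O(\log W)$ scales gives $\|[\hat G,K]\|=O(\beta\log W)$. Since $\log W=O(\lambda(d))$, Eq. (9) completes the proof. ∎

*Optimal weak interactions.* To attain Lemma 6, all dyadic scales must add up in the forward direction without doing so in the backward one. The construction is a discrete relative of the positive commutators of Howland and Kato [12].

**Lemma 7.** *Let $L\ge4$, $m=L^3$ and $d\ge2^{L^4+1}$. There is a Hamiltonian on $\mathbb C^d\otimes\mathbb C^d$ with*

$$\|G\|\le2,\qquad\dot f(G)\ge2m\ln L-O(m),\qquad\dot b(G)=O(m).$$

*Proof.* Each party holds strings of at most $L$ letters, where a letter consists of $m$ bits. Assign the fictitious length $L+1$ to any unused dimensions.

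Let $M=M_1\cdots M_L$ consist of $L$ letter registers. For $0\le x\le L$, let $T_x:M\to AB$ be the isometry giving the first $x$ letters to Bob and the others to Alice. Its range is the sector of lengths $(L-x,x)$. Define

$$G=\sum_{x>y}w_{x-y}\,\big(iT_xT_y^\dagger-iT_yT_x^\dagger\big),\qquad w_r=\frac1{r(r+1)}=\int_0^1z^{r-1}(1-z)\,dz .$$

Then $\|G\|\le2\sum_rw_r\le2$.

Take any unit vector $\psi$, and put $\psi^x=T_x^\dagger\psi$. Apply Lemma 2 to the components of $\psi$ in all $(L+2)^2$ length sectors, together with all the vectors $T_x\psi^y$. There are $O(L^2)$ vectors, with total squared norm at most $L+2$. The error in Lemma 2 is therefore $O(L^{3/2})$.

Each of these vectors has definite lengths, so $K$ preserves every sector. Write $KT_x=T_xK_x$ and $D_t=K_t-K_{t-1}$. By Eq. (5),

$$r_G(\psi)=\sum_{x>y}2w_{x-y}\operatorname{Re}\langle\psi^x|K_x-K_y|\psi^y\rangle+O(L^{3/2}).$$

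Define $u_t(z)=\sum_{x\ge t}z^{x-t}\psi^x$ and $v_t(z)=\sum_{y<t}z^{t-1-y}\psi^y$. Telescoping $K_x-K_y$ gives

$$r_G(\psi)=\frac12\sum_{t=1}^L\int_0^1(1-z)\big[\langle u_t+v_t|D_t|u_t+v_t\rangle-\langle u_t-v_t|D_t|u_t-v_t\rangle\big]dz+O(L^{3/2}).\tag{10}$$

Each vector $\varphi=u_t\pm v_t$ is a combination of the $\psi^x$ with coefficients of modulus at most one, and $\|\varphi\|\le\sqrt{L+1}$. Lemma 2 and Eq. (1) give

$$\langle\varphi|D_t|\varphi\rangle=\|\varphi\|^2\,I(R:M_t|M_1\cdots M_{t-1}B')+O(L^2).\tag{11}$$

The conditional mutual information is evaluated on the normalized vector. By strong subadditivity and the dimension bound, it lies in $[0,2m]$. Hence

$$r_G(\psi)\ge-m\sum_t\int_0^1(1-z)\|u_t-v_t\|^2dz-O(L^3).$$

Extend $\psi^x$ by zero to all integers. The map $(\psi^x)\mapsto(u_t-v_t)$ is a convolution with Fourier multiplier

$$\frac1{1-ze^{i\theta}}-\frac{e^{-i\theta}}{1-ze^{-i\theta}}=\frac{(1+z)(1-e^{-i\theta})}{|1-ze^{i\theta}|^2}.$$

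With $\delta=|1-e^{i\theta}|$, one has $|1-ze^{i\theta}|\ge\max\{1-z,\delta/2\}$. The squared modulus of the multiplier, integrated against $(1-z)\,dz$, is thus at most

$$4\delta^2\int_0^\infty\frac{s\,ds}{\max\{s,\delta/2\}^4}=16 .$$

Parseval's identity gives $\dot b(G)\le16m+O(L^3)=O(m)$.

For the forward rate, choose $\psi^x=\xi/\sqrt{L+1}$ for all $x$, where $\xi$ is maximally entangled between $M$ and $R$. Every conditional mutual information in Eq. (11) then equals $2m$, and Eq. (10) becomes

$$r_G(\psi)=\frac{4m}{L+1}\sum_{r=1}^L\frac{L+1-r}{r+1}+O(L^3)\ge2m\ln(L/4)-O(m).$$

The last step keeps only the terms with $r\le(L+1)/2$. ∎

*Proof of the Theorem.* For (a), there is nothing to prove if $b(U)>1/1500$. Otherwise, by Lemma 4, local unitaries bring $U$ within $105\,b(U)\le0.07$ of the identity. The resulting gate equals $(1-iG)(1+iG)^{-1}$ for a Hermitian $G$ with $\|G\|\le105\,b(U)$. Lemma 3 gives $\beta=O(b(U))$. Lemmas 3 and 6 then give $f(U)=O(\lambda(d)\,b(U))$.

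For (b) with $F\ge\lambda(d)$, use the stack gate with $n=\lfloor\log d\rfloor-1$ and apply Eq. (4).

For $F<\lambda(d)$, take $G$ from Lemma 7 with $L=\lfloor(\log d-1)^{1/4}\rfloor$, so that $\ln L=\Theta(\lambda(d))$. Put $t=F/(m\ln L)$ and $U=(1-itG)(1+itG)^{-1}$. For large $d$, one has $\|tG\|\le1$, and Lemma 3 yields

$$f(U)\ge t\,[2m\ln L-O(m)]\ge F,\qquad b(U)=O(tm)=O(F/\lambda(d)).$$

For (c), part (a) and $f\le2\log d$ give $f/b=O(\log d)$, and the stack gate attains this order. Applying (a) to $e^{-iGt}$ and letting $t\downarrow0$ gives $\dot f(G)=O(\lambda(d)\,\dot b(G))$. Lemma 7 attains this order. ∎

## IV. Conclusion

I have quantified OWI without reference bases and determined the least back-action that accompanies a given forward flow. Four bits of back-action suffice for nearly maximal forward transmission. In contrast, one bit of forward flow with back-action at most $\epsilon$ requires systems of $2^{\Omega(1/\epsilon)}$ qubits as $\epsilon\to0$, and $2^{O(1/\epsilon)}$ qubits suffice.

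The constants have not been optimized, and the last four bits below the ceiling $2\log d$ are not covered by part (b). The lower bound concerns entanglement-assisted capacities. Its counterpart for the unassisted, product-input capacities of Ref. [5] is not settled here.
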